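\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand\Mol[1]{\mathit{Mol}/{#1}}
\newcommand\MOL{\mathsf{Mol}}
\newcommand\bd[2]{\partial_{#1}^{#2}}
\newcommand\cp[1]{\mathbin{\#_{#1}}}
\newcommand\pc[1]{\langle #1\rangle}
\newcommand\dgm{\odot\mathbf{Set}}
\newcommand\D{\mathcal{D}}
\newcommand\Std{\mathcal{C}}
\newcommand\Cyl{\mathrm{Cyl}}
\newcommand\Jc{J_{\mathsf{comp}}}
\newcommand\pt{\mathbf{1}}
\newcommand\gl[1]{\vec{O}^{#1}}
\DeclareMathOperator{\Pd}{Pd}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheoremstyle{num}{\topsep}{\topsep}{}{0pt}{\bfseries}{}{5pt}
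  {\thmnumber{#2}\thmnote{\normalfont\ \ \sffamily(#3).}}
\theoremstyle{num}
\newtheorem{dfn}[thm]{}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{comm}[thm]{Comment}

\title{The diagrammatic nerve of stricter $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle Chanavat's three conjectures on the nerve from stricter $n$-categories to diagrammatic $(\infty,n)$-categories. The derived unit is an acyclic cofibration on every directed complex, regular or not. The nerve is homotopically fully faithful if and only if $n\le 3$. The diagrammatic and the standard theories of $(\infty,n)$-categories, which were expected to agree for $n\le3$, are equivalent if and only if $n\le1$. The main tool is a mapping cylinder for strict functors from an atom to a molecule, which turns out to be an atom itself.
\end{abstract}

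\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

From dimension $4$ onwards, the pasting of Hadzihasanovic's molecules \cite{Had24} obeys exchange laws which do not follow from the axioms of strict $\omega$-categories. Chanavat \cite{Cha25a} calls \emph{stricter} the strict $n$-categories in which all these laws hold. The main theorem of that article gives them a folk model structure, for each $n\in\mathbb N\cup\{\omega\}$, and shows that it is right transferred along an adjunction
\[
\tau_n\Mol{-}\colon\dgm\rightleftarrows n\mathbf{Cat}^>\colon N
\]
from the $(\infty,n)$-model structure on diagrammatic sets of \cite{CH24b}. The theorem does not say how much information this adjunction retains, and \cite{Cha25a} makes two conjectures on the matter. A third conjecture, which motivates that article, compares the diagrammatic model with the standard one. We resolve all three.

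\subsection*{The unit and the counit}

One conjecture predicts that the derived unit is an acyclic cofibration on regular directed complexes. We prove it without the regularity hypothesis (Theorem \ref{thm:unit}). A \emph{directed complex} is a presheaf on atoms and inclusions; for instance, any semi-simplicial set is one.

\begin{thm*}
For every directed complex $P$, the unit $P\to N\Mol P$ is an acyclic cofibration in the $(\infty,\omega)$-model structure.
\end{thm*}

The other predicts that the derived counit is always an acyclic fibration. We find the exact range in which this holds (Theorems \ref{thm:counit} and \ref{thm:counitfails}). Let $B^2\mathbb N$ be the free $2$-category on one object and one $2$-cell.

\begin{thm*}
If $n\le3$, the counit $\tau_n\Mol{NC}\to C$ is an acyclic fibration for every stricter $n$-category $C$. If $4\le n\le\omega$, it is not a weak equivalence at $C=B^2\mathbb N$.
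\end{thm*}

\subsection*{Diagrammatic and standard $(\infty,n)$-categories}

Let $\D_n$ be the $(\infty,1)$-category presented by the $(\infty,n)$-model structure on diagrammatic sets. For finite $n$, let $\Std_n$ be the $(\infty,1)$-category of standard $(\infty,n)$-categories, that is, of complete Segal $\Theta_n$-spaces \cite{Rez10,BSP21}. Since there are several candidates for $\Std_\omega$, we allow any full subcategory of complete Segal $\Theta$-spaces which contains $\Std_n$ for all finite $n$.

The equivalence $\D_0\simeq\Std_0$ is the homotopy hypothesis proved in \cite{CH24b}. The working conjecture of \cite{Cha25a} is that $\D_n\simeq\Std_n$ for all $n\le3$. The threshold is in fact lower (Theorems \ref{thm:different} and \ref{thm:one}).

\begin{thm*}
The $(\infty,1)$-categories $\D_n$ and $\Std_n$ are equivalent if and only if $n\le1$.
\end{thm*}

\noindent The negative half excludes every equivalence, whether or not it is compatible with the nerves. The reason is that an exchange law between $4$-cells remains a constraint when all $3$-cells and $4$-cells are invertible. We exhibit an $(\infty,2)$-category with three objects which violates one.

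\subsection*{Background on regular directed complexes and their nerves}

We use the vocabulary of \cite{Cha25a}, and list here the results on which we rely.

\paragraph{Molecules \cite{Had24}.}
Molecules are rigid, and we identify isomorphic ones. With the boundaries $\bd k\alpha$ and the pastings $\cp k$, they form a strict $\omega$-category $\MOL$. Every molecule is an atom or a pasting of two smaller molecules. A molecule $U$ is \emph{round} if $\bd k-U\cap\bd k+U=\bd{k-1}{}U$ for $k<\dim U$, where $\bd j{}=\bd j-\cup\bd j+$. Atoms and their boundaries $\bd k\alpha$ are round. Two round $k$-dimensional molecules $U,V$ with the same $(k-1)$-boundaries are the input and output of an atom $U\Rightarrow V$.

We write $\top$ for the greatest element of an atom, $\Delta^\alpha x$ for the set of input or output faces of an element $x$, and $\iota_x$ for the inclusion of its closure $\cl x$. The point is $\pt$, the $k$-globe is $\gl k$, the arrow is $I=\{0^-<1>0^+\}$, and $mI$ is a string of $m$ arrows. If $U$ is a molecule, so is the Gray product $I\otimes U$, and
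\begin{equation}\label{eq:gray}
\bd k\alpha(I\otimes U)=\{0^\alpha\}\times\bd k\alpha U\ \cup\ I\times\bd{k-1}{-\alpha}U .
\end{equation}
A \emph{cartesian map} of regular directed complexes is a Grothendieck fibration $p$ of posets which restricts to final surjections $\bd k\alpha x\to\bd k\alpha p(x)$. For a fibration, finality amounts to connectedness of the fibres. Cartesian maps are stable under Gray products \cite{CH24a}.

\paragraph{Diagrammatic sets \cite{CH24a,Cha25a}.}
Atoms and cartesian maps form an Eilenberg--Zilber category $\odot$, whose presheaves are the diagrammatic sets. Every monomorphism is a relative cell complex on the inclusions $\partial U\to U$. Morphisms into $X$ from atoms, round molecules and molecules are called \emph{cells}, \emph{round diagrams} and \emph{pasting diagrams}; the last form a strict $\omega$-category $\Pd X$. A round diagram $u$ has a degenerate round \emph{unit} $\varepsilon u\colon u\Rightarrow u$. Coinductively, a round diagram $e\colon u\Rightarrow v$ is an \emph{equivalence} if there are a round diagram $e^*\colon v\Rightarrow u$ and equivalences $e\cp{}e^*\Rightarrow\varepsilon u$ and $e^*\cp{}e\Rightarrow\varepsilon v$.

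Regular directed complexes and local embeddings form a full subcategory of directed complexes \cite{Cha26}. Colimits of directed complexes are computed on their sets of elements. We regard a directed complex as a diagrammatic set by left Kan extension; this preserves colimits, and turns the elements into the non-degenerate cells.

\paragraph{Stricter categories \cite[\S\S2, 3.1, 4]{Cha25a}.}
For a directed complex $P$, let $\Mol P$ be the strict $\omega$-category of morphisms of directed complexes from molecules to $P$. It is generated by the atoms under composition. We put $O^k=\Mol{\gl k}$. The \emph{principal cell} of a strict functor $F\colon\Mol U\to C$, with $U$ a molecule, is $\pc F=F(\mathrm{id}_U)$. A strict $\omega$-category $C$ is \emph{stricter} if, for every regular $P$, each compatible family of strict functors $\Mol{\cl x}\to C$, $x\in P$, extends uniquely to $\Mol P$. The following hold.
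\begin{itemize}
\item[(S1)] $\Pd X$ is stricter. In particular, so is $\MOL=\Pd\pt$.
\item[(S2)] If $C$ is stricter and $U$ is an atom of dimension $k$, extensions of $F\colon\Mol{\partial U}\to C$ to $\Mol U$ correspond to globular cells of dimension $\le k$ with $(k-1)$-boundaries $F(\bd{}\pm U)$.
\item[(S3)] Strict $3$-categories are stricter.
\item[(S4)] $\Mol-$ extends from atoms to a left adjoint on $\dgm$, with right adjoint $N$. The object $\Mol X$ is a stricter polygraph on the non-degenerate cells of $X$.
\item[(S5)] The folk model structure is right transferred from strict $n$-categories, and all its objects are fibrant. The truncations $\tau_n$ are left Quillen, and $\tau_n\Mol-$ is left Quillen for the $(\infty,n)$-model structure.
\end{itemize}
The two meanings of $\Mol P$ agree for every directed complex. Indeed, the first is stricter, being a sub-$\omega$-category of $\Pd P$. A compatible family on the elements of $P$ extends uniquely to it, by amalgamating over each molecule mapping to $P$. Hence it is the required colimit.

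\paragraph{Model structures \cite{CH24b}, \cite[\S3.3]{Cha25a}.}
The \emph{walking equivalence} $\widetilde U$ is obtained from an atom $U$ by inverting its greatest cell. To invert $b\colon u\Rightarrow v$ is to attach cells $b^L,b^R\colon v\Rightarrow u$, then cells $b\cp{}b^L\Rightarrow\varepsilon u$ and $b^R\cp{}b\Rightarrow\varepsilon v$, and to invert the last two in turn. The inverted cells become equivalences. For a round molecule $V$, let $\widehat V$ be the atom with the same dimension and boundary. Put
\[
\Jc=\{V\to\widetilde{V\Rightarrow\widehat V}\mid V\text{ round}\},\qquad J_n=\{U\to\widetilde U\mid U\text{ an atom},\ \dim U>n\}.
\]
The cofibrations of the $(\infty,n)$-model structure are the monomorphisms. The set $\Jc\cup J_n$ consists of acyclic cofibrations, and it detects fibrations with fibrant codomain. Thus $\D_n$ is a reflective subcategory of $\D_\omega$. These model structures are monoidal for the Gray product \cite[Theorem 5.10]{Cha25b}.

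There is also a coinductive $(\infty,\omega)$-model structure on marked diagrammatic sets. Write $X^\flat$ and $X^\natural$ for $X$ marked at its degenerate cells and at its equivalences, respectively. Then $(-)^\flat$ is a left Quillen equivalence, whose right adjoint forgets the marking, and $X^\natural$ is fibrant if $X$ is. In that case $X^\flat\to X^\natural$ is therefore a weak equivalence.

Let $U$ be a marked atom of dimension $m+1$ with $\top$ marked, and let $x\in\Delta^\alpha\top$. The inclusion of $U\setminus\{\top,x\}$ into $U$ is a \emph{marked horn} when
\begin{itemize}
\item[(H1)] $\bd{}\alpha U=L^m\cp{m-1}(\cdots\cp1(L^1\cp0\cl x\cp0R^1)\cp1\cdots)\cp{m-1}R^m$, where $L^i,R^i$ are molecules of dimension $\le i$ whose $i$-dimensional elements are marked;
\item[(H2)] $x$ is marked if and only if all of $\Delta^{-\alpha}\top$ is marked.
\end{itemize}
Marked horns are acyclic cofibrations.

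\subsection*{Structure of the article}

Section \ref{sec:cyl} constructs mapping cylinders and identifies two marked horns in them. In Section \ref{sec:unit} we glue these cylinders to prove the theorem on the unit, and derive the tools for computing in $\D_n$ that are used afterwards. Section \ref{sec:counit} treats the counit, and Section \ref{sec:comparison} the comparison of models. The last two sections are independent of each other.

\subsection*{Related work}

In the standard model, the closest analogues of our first theorem are Maehara's theorem on orientals \cite{Mae23} and the pasting theorems of Campion \cite{Cam23} and Chanavat \cite{Cha26}; see also \cite{GOR23}. These rest on acyclicity properties, whereas we need none. The factorisation in Lemma \ref{lem:active} is the active--inert factorisation of \cite{Cha26}. We include a proof because we need the description by colimits behind it.

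It is conjectured in \cite{Cha26} that $\D_n$ is the localisation of $\Std_n$ at the spines of molecules of dimension $\le n$, and proved there that this localisation is trivial for $n\le3$. Our third theorem confirms this conjecture for $n=1$ and refutes it for $n=2,3$; we do not decide it for $n\ge4$. Together with \cite{Lou23}, the theorem also rules out, for $2\le n<\omega$, the Quillen equivalence with $n$-complicial sets conjectured in \cite{CH24b}. We did not have access to the full text of the recent preprint \cite{Mod26} on pasting diagrams, and make no comparison with it.

The example $B^2\mathbb N$, due to Ara and Maltsiniotis, is known to separate polygraphic homology from the homology of the Street nerve \cite{Gue21}. A four-dimensional higher exchange first appears in \cite[Example 8.2.20]{Had24}; compare also \cite{For22}. We claim no novelty for the molecule of Section \ref{sec:comparison}, only for the failure of its law in an $(\infty,2)$-category. The recognition of globes in that section follows an idea of \cite{BSP21}, and the case $n=1$ adapts the last-vertex map of simplicial sets \cite[\S7.3]{Cis19}.

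\section{Mapping cylinders of strict functors}\label{sec:cyl}

\subsection{Strict functors valued in molecules}

In this section, colimits of molecules are taken in directed complexes.

\begin{lem}\label{lem:colim}
Let $Q$ be a regular directed complex and $F\colon\Mol Q\to\MOL$ a strict functor. The molecules $F_x=F(\iota_x)$ form a unique $Q$-shaped diagram with the following property. For a local embedding $v\colon V\to Q$, put $F[v]=\colim_{z\in V}F_{v(z)}$. If $V$ is a molecule, then
\begin{enumerate}
\item $F[v]$ is the molecule $F(v)$;
\item $F[\bd k\alpha v]\to F[v]$ is the inclusion of $\bd k\alpha F(v)$;
\item each $F_{v(z)}\to F[v]$ is an inclusion.
\end{enumerate}
\end{lem}

\noindent For a closed subset $V\subseteq Q$ we also write $F[V]$. The colimit over a union of two closed subsets is the pushout of their colimits along that of their intersection.

\begin{proof}
Suppose that the diagram is built on elements of dimension $<d$, and that the properties hold when $\dim V<d$. Let $\dim y=d$. By the second property and rigidity, we are forced to define $F[\bd{}\alpha y]\to F_y$ as the isomorphism onto $\bd{d-1}\alpha F_y$. For both values of $\alpha$, this restricts on $F[\bd{d-2}\beta y]$ to an isomorphism onto $\bd{d-2}\beta F_y$, so the restrictions agree. As $\bd{}-y\cap\bd{}+y=\bd{d-2}{}y$, the diagram extends to $y$. The three properties hold for $\iota_y$ by construction and the inductive hypothesis.

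For other molecules of dimension $d$, use induction on cardinality and write $v=v_1\cp jv_2$. Then $F[v]$ is the pushout of $F[v_1]$ and $F[v_2]$ along $F[\bd j+v_1]=F[\bd j-v_2]$. By the second property, this is $F(v_1)\cp jF(v_2)=F(v)$. This gives the first and third properties for $v$. The second follows because $\bd k\alpha v$ is the corresponding boundary of one factor if $k\le j$, and is $\bd k\alpha v_1\cp j\bd k\alpha v_2$ if $k>j$.
\end{proof}

\begin{lem}\label{lem:active}
Let $U$ be a molecule, $P$ a directed complex, and $F\colon\Mol U\to\Mol P$ a strict functor with principal cell $w\colon W\to P$. There is a unique strict functor $F'\colon\Mol U\to\Mol W$ such that $\pc{F'}=\mathrm{id}_W$ and $F=\Mol w\circ F'$. Each $F'(\iota_x)$ is an inclusion.
\end{lem}
\begin{proof}
Call \emph{shape} of $F$ its composite with the functor $\Mol P\to\MOL$ that takes domains. By rigidity, a pasting $u_1\cp ku_2$ and the domains of $u_1,u_2$ determine $u_1$ and $u_2$. Every $\iota_x$ is reached from $\mathrm{id}_U$ by passing to boundaries and to factors of pastings. Hence a strict functor $\Mol U\to\Mol P$ is determined by its shape and its principal cell. This proves uniqueness.

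For existence, apply Lemma \ref{lem:colim} to the shape of $F$, and let $F'(v)$ be the morphism $F[v]\to F[U]=W$. This is a strict functor, and $\Mol w\circ F'$ has the same shape and principal cell as $F$.
\end{proof}

\noindent From now on we regard $F_x$ as a closed subset of $W$.

\subsection{The mapping cylinder}

Fix an atom $U$, a directed complex $P$, and a strict functor $F\colon\Mol U\to\Mol P$ with principal cell $w\colon W\to P$. We will replace the end $\{0^+\}\times U$ of $I\otimes U$ by $W$. Note that $W$ need not be round, and may have smaller dimension than $U$. For a closed subset $V\subseteq I\otimes U$, write
\[
V^\circ=V\setminus(\{0^+\}\times U),\qquad V^\bullet=\{x\in U\mid(0^+,x)\in V\}.
\]

\begin{prop}\label{prop:cyl}
There is a unique strict functor $G\colon\Mol{(I\otimes U)}\to\MOL$ which takes domains on $\{0^-\}\times U$, is the shape of $F$ on $\{0^+\}\times U$, and sends each $(1,x)$ to an atom of dimension $\dim x+1$. Naturally in closed subsets $V$, the set of elements of $G[V]$ is
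\begin{equation}\label{eq:elements}
V^\circ\sqcup F[V^\bullet].
\end{equation}
\end{prop}
\begin{proof}
We extend $G$ to the elements $(1,x)$ one at a time, by increasing dimension. We maintain the condition that, for each element $z\notin\{0^+\}\times U$ treated so far, $G_z$ is an atom of dimension $\dim z$ and $G[\partial z]\to\partial G_z$ is an isomorphism. Adding such a $z$ to a closed subset adds exactly one element to the colimit. So \eqref{eq:elements} holds wherever $G$ is defined.

Let $z=(1,x)$ be the next element, and $m=\dim x$. By Lemma \ref{lem:colim}, $A^\alpha=G[\bd{}\alpha z]$ for $\alpha=\pm$ are molecules of dimension $\le m$ with the same $(m-1)$-boundaries. Both have dimension $m$. This is clear if $m=0$; otherwise $A^-$ contains $(0^-,x)$, and $A^+$ contains $(1,y)$ for $y\in\Delta^-x$.

We claim that $A^\alpha$ is round. For $k<m$, the subset $\bd k\beta A^\alpha$ is the image of $G[\bd k\beta z]$. Take an element of $\bd k-A^\alpha\cap\bd k+A^\alpha$. If it lies in the first summand of \eqref{eq:elements}, then it belongs to $\bd k-z\cap\bd k+z=\bd{k-1}{}z$, and hence to $\bd{k-1}{}A^\alpha$. Otherwise it lies in the image of $F[(\bd k-z)^\bullet]$. By \eqref{eq:gray},
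\[
(\bd k-z)^\bullet=\bd{k-1}+x=(\bd{k-1}+z)^\bullet,
\]
so the element belongs to $\bd{k-1}+A^\alpha$. The claim follows.

By (S1) and (S2) we may extend $G$ by $G_z=(A^-\Rightarrow A^+)$, and this is the only possible choice. Finally, $G[\bd k{}z]\to\bd k{}G_z$ is an isomorphism by induction on $k\le m$. Indeed, $\cl z$ and $G_z$ are round, so each side is the pushout of its two $k$-boundaries along the previous stage.
\end{proof}

\begin{dfn}[Mapping cylinder]
The \emph{mapping cylinder} of $F$ is the atom $\Cyl F=G_{(1,\top)}$. Its set of elements is $(\{0^-,1\}\times U)\sqcup W$, and it contains $U\cong\{0^-\}\times U$ and $W$ as closed subsets. By Lemma \ref{lem:colim} and \eqref{eq:gray}, the following hold in $\Cyl F$:
\begin{equation}\label{eq:cylbd}
\begin{aligned}
\cl(1,x)&=\{0^-,1\}\times\cl x\ \cup\ F_x,\\
\bd k-(1,x)&=\{0^-\}\times\bd k-x\ \cup\ \{0^-,1\}\times\bd{k-1}+x\ \cup\ \bd{k-1}+F_x,\\
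\bd k+(1,x)&=\{0^-,1\}\times\bd{k-1}-x\ \cup\ \bd k+F_x.
\end{aligned}
\end{equation}
As in Lemma \ref{lem:active}, $G$ lifts to $G'\colon\Mol{(I\otimes U)}\to\Mol{\Cyl F}$. We mark in $\Cyl F$ all the elements $(1,x)$, and those elements $(0^-,x)$ for which $\dim F_x<\dim x$.
\end{dfn}

\begin{lem}\label{lem:functorial}
Let $p\colon U'\to U$ be a cartesian map of atoms, and write $Fp=F\circ\Mol p$. The function $\Cyl(Fp)\to\Cyl F$ given by $(i,x)\mapsto(i,px)$ and by the inclusion $F_{p\top}\subseteq W$ is a cartesian map, and a morphism of marked diagrammatic sets.
\end{lem}
\begin{proof}
If $p=\iota_x$, the uniqueness in Proposition \ref{prop:cyl} identifies $\Cyl(Fp)$ with $\cl(1,x)$. We may thus assume that $p$ is surjective. Then $(Fp)_x=F_{px}$ by Lemma \ref{lem:active}, and \eqref{eq:cylbd} shows that the function preserves closures and boundaries.

The remaining conditions need only be checked below an element $(1,x)$. An element of $F_{px}$ is its own cartesian lift. The cartesian lift of $(i,y)\le(1,px)$ is $(i,y')$, where $y'\le x$ is the cartesian lift of $y$; here we use $(Fp)_{y'}=F_y$. The fibres of the restriction to $\bd k\alpha(1,x)$ are singletons over $W$. Elsewhere they are fibres of the corresponding restriction of the cartesian map $I\otimes p$, so they are connected. Finally, a marked element is sent either to an element of lower dimension, which gives a degenerate cell, or to a marked element.
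\end{proof}

\begin{lem}\label{lem:horns}
The inclusion of $\Cyl F\setminus\{(1,\top),(0^-,\top)\}$ into $\Cyl F$ is a marked horn. If $W$ is an atom and $\dim W=\dim U$, so is the inclusion of $\Cyl F\setminus\{(1,\top),\top_W\}$.
\end{lem}
\begin{proof}
Let $m=\dim U$, $R^i=I\otimes\bd{i-1}+U$ and $L^i=I\otimes\bd{i-1}-U$. We have the usual decompositions
\begin{align*}
\bd{}-(I\otimes U)&=(\cdots((\{0^-\}\times U)\cp0R^1)\cp1\cdots)\cp{m-1}R^m,\\
\bd{}+(I\otimes U)&=L^m\cp{m-1}(\cdots\cp1(L^1\cp0(\{0^+\}\times U))\cdots).
\end{align*}
For the first, the pasting that precedes $R^i$ has output $(i-1)$-boundary $\{0^-\}\times\bd{i-1}+U\cup I\times\bd{i-2}+U$. This is its intersection with $R^i$, and equals $\bd{i-1}-R^i$ by \eqref{eq:gray}. The second is symmetric.

Apply $G'$. By \eqref{eq:elements}, the $i$-dimensional elements of $G[R^i]$ and $G[L^i]$ have the form $(1,x)$, so (H1) holds in both cases. The output faces of $(1,\top)$ are the $(1,y)$ with $y\in\Delta^-\top$, and the $m$-dimensional elements of $W$. They are all marked exactly when $\dim W<m$, that is, when $(0^-,\top)$ is marked. This is (H2) in the first case. In the second case, neither $\top_W$ nor $(0^-,\top)$ is marked, so (H2) holds again.
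\end{proof}

\begin{lem}\label{lem:retraction}
There is a unique strict functor $r_F\colon\Mol{\Cyl F}\to\Mol P$ which extends $\Mol w$ and sends both $\iota_{(0^-,x)}$ and $\iota_{(1,x)}$ to $F(\iota_x)$. It is natural with respect to the maps of Lemma \ref{lem:functorial}.
\end{lem}
\begin{proof}
Uniqueness and naturality are checked on atoms. On the disjoint subsets $U$ and $W$, take $F$ and $\Mol w$. Suppose that $r_F$ is defined on the boundary of $(1,x)$, and let $\pi\colon I\otimes U\to U$ be the projection. On $\partial(1,x)\subseteq I\otimes U$, the functors $r_FG'$ and $F\circ\Mol\pi$ agree on atoms, hence everywhere. So $r_F$ sends both $\bd{}-(1,x)$ and $\bd{}+(1,x)$ to $F(\iota_x)$, and (S2) provides the extension.
\end{proof}

\section{The derived unit}\label{sec:unit}

\subsection{The unit on directed complexes}

\begin{dfn}[Thin diagram]
Let $C$ be a stricter $\omega$-category. A round diagram $u$ in $NC$ is \emph{thin} if $\dim\pc u<\dim u$. By (S2), any two parallel round diagrams with the same principal cell are joined by a thin cell. It follows by coinduction that thin diagrams are equivalences.
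\end{dfn}

\begin{thm}\label{thm:unit}
Let $P$ be a directed complex. Then $\eta\colon P\to N\Mol P$ is an acyclic cofibration in the $(\infty,\omega)$-model structure, hence in the $(\infty,n)$-model structure for every $n$.
\end{thm}
\begin{proof}
Put $Y=N\Mol P$, which is fibrant. A cell of $P$ has the form $ap$, with $a$ non-degenerate and $p$ a surjection of atoms. The factorisation of $\eta(ap)$ in Lemma \ref{lem:active} recovers $a$ and $p$. Hence $\eta$ is a monomorphism.

A cell of $Y$ is a strict functor $F\colon\Mol U\to\Mol P$. By Lemma \ref{lem:functorial}, the assignment $F\mapsto P^\flat\sqcup_{W^\flat}\Cyl F$ is a functor from $\odot/Y$ to marked diagrammatic sets under $P^\flat$. Let $M$ be its colimit-preserving extension to $\dgm/Y$. Naturally in $A\to Y$, we have morphisms
\[
i_A\colon A^\flat\to M(A),\qquad j_A\colon P^\flat\to M(A),\qquad r_A\colon M(A)\to Y^\natural.
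\]
The first comes from the inclusions of $\{0^-\}\times U$, and the second is the structure map. The third comes from Lemma \ref{lem:retraction}; it respects markings because marked elements go to thin cells. On underlying diagrammatic sets, $r_Aj_A=\eta$, and $r_Ai_A$ is the given morphism $A\to Y$.

For a cell $F\colon U\to Y$, we have
\[
M(\partial U)=P\sqcup_{F[\partial U]}G[I\otimes\partial U]=P\sqcup_WG[I\otimes\partial U\cup\{0^+\}\times U].
\]
So, by \eqref{eq:elements}, $M(\partial U)\to M(U)$ is a pushout of the first marked horn of Lemma \ref{lem:horns}. Since $M(\varnothing)=P^\flat$ and every $A$ is a cell complex, $j_A$ is an acyclic cofibration.

For $A=P$, the object $M(P)$ is $I\otimes P$ with the cells $(1,x)$ marked. Its projection to $P^\flat$ is a retraction of both $i_P$ and the weak equivalence $j_P$. Hence $i_P=j_P$ in the homotopy category, and there, by naturality, $i_Y\eta^\flat=j_Y$ is invertible. The composite $r_Yi_Y\colon Y^\flat\to Y^\natural$ is invertible as well. Thus $i_Y$ has a right and a left inverse, and $\eta^\flat$ is a weak equivalence. The Quillen equivalence $(-)^\flat$ reflects weak equivalences, all objects being cofibrant.
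\end{proof}

\begin{cor}\label{cor:counit}
For every directed complex $P$, the counit $\Mol{N\Mol P}\to\Mol P$ is a weak equivalence between cofibrant objects.
\end{cor}
\begin{proof}
It is a retraction of the acyclic cofibration $\Mol\eta$.
\end{proof}

\subsection{Cell attachments and mapping spaces}

By Theorem \ref{thm:unit} we may identify $P$ with $N\Mol P$ in $\D_n$. Every strict functor $\Mol P\to\Mol Q$ then gives, functorially, a morphism $P\to Q$ of $\D_n$.

\begin{prop}\label{prop:rewrite}
Let $U$ be an atom of dimension $k$, and let $F\colon O^k\to\Mol U$ classify $\mathrm{id}_U$. Then $F$ and its restriction to boundaries exhibit $U$ as the pushout $\partial U\sqcup_{\partial\gl k}\gl k$ in $\D_n$, for all $n$.
\end{prop}
\begin{proof}
It suffices to treat $n=\omega$. Let $B=\Cyl F\setminus\{(1,\top),(0^-,\top),\top_U\}$. In the notation of the proof of Theorem \ref{thm:unit}, $\Cyl F$ is $M(\gl k)$ for $P=U$, and $B$ is $M(\partial\gl k)$ for $P=\partial U$. The morphisms
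\[
r\colon\Cyl F\to(N\Mol U)^\natural,\qquad r\colon B\to(N\Mol{\partial U})^\natural
\]
are compatible. They are weak equivalences, since $j$ and $rj$ are. They identify the square in the statement with the square of inclusions formed by $\partial\gl k$, $\gl k$, $B$ and $\Cyl F$. The latter is a homotopy pushout, because $B\cup\gl k\to\Cyl F$ is the second marked horn of Lemma \ref{lem:horns}.
\end{proof}

\begin{dfn}[Gaunt category]
We call a stricter $\omega$-category \emph{gaunt} if it is finite-dimensional and its only invertible globular cells are units. An example is $\Mol Q$ for a finite-dimensional directed complex $Q$.
\end{dfn}

\begin{prop}\label{prop:gaunt}
Let $C$ be gaunt. For every diagrammatic set $X$, the space $\Map_{\D_\omega}(X,NC)$ is equivalent to the set $\Hom(X,NC)$. For every directed complex $P$, the functor $N$ induces an equivalence
\[
\Hom(\Mol P,C)\simeq\Map_{\D_\omega}(N\Mol P,NC).
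\]
\end{prop}
\begin{proof}
Every equivalence in $NC$ is thin, by downward induction on dimension: if the witnesses of its invertibility are thin, then its principal cell is invertible, hence a unit. Now let $u\colon V\to NC$ be a round diagram, and consider an extension along the corresponding map of $\Jc$. The inverted cells go to thin cells. It follows that all the attached cells have principal cell $\pc u$, so the extension is unique.

Hence the diagonal of $NC$ has the right lifting property against $\Jc$, and is a fibration. The constant simplicial object on $NC$ is then Reedy fibrant, which proves the first claim. The second follows from Theorem \ref{thm:unit}.
\end{proof}

\section{The derived counit}\label{sec:counit}

\subsection{Dimension at most three}

Fix a strict $3$-category $C$, and put $X=NC$ and $L=\tau_3\Mol X$. For a pasting diagram $u$ in $X$, let $[u]\in L$ be the principal cell of $\Mol u$. This defines a strict functor $\Pd X\to L$, and the counit sends $[u]$ to $\pc u$.

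By (S3) and (S4), the $2$-skeleton $\sigma_2L$ is the free $2$-category on the non-degenerate cells of $X$ of dimension $\le2$, and $L$ is generated over it by the $3$-cells of $X$. Joining diagrams by a thin cell shows that
\begin{equation}\label{eq:thin}
\pc h=\pc{h'}\ \text{ implies }\ [h]=[h']\quad\text{for parallel round $3$-diagrams }h,h'.
\end{equation}
Our task is to represent parallel globular cells of $L$ by parallel round diagrams.

\begin{dfn}[Padding]
A \emph{path} is a pasting diagram of dimension exactly $1$. Let $u$ be a pasting diagram of dimension $\le k$ such that $f=\bd{k-1}-u$ is round of dimension $k-1$. The \emph{padding} of $u$ is $\bar u=\varepsilon f\cp{k-1}u$. It has the same $(k-1)$-boundaries and the same image in $L$ as $u$. It is round, because its input meets the shape of $u$ only along the boundary of $f$.
\end{dfn}

\begin{dfn}[Congruent diagrams]
For parallel round $2$-diagrams in $X$, write $u\approx v$ if there is a pasting diagram $h$ of dimension $\le3$ such that $\bd2-h=u$, $\bd2+h=v$ and $\dim[h]\le2$. This relation is reflexive and transitive. It is also symmetric. Indeed, if $h^*\colon v\Rightarrow u$ is the thin cell, then \eqref{eq:thin}, applied to $\varepsilon u$ and the padding of $h\cp2h^*$, gives $\dim[h^*]\le2$.
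\end{dfn}

\begin{lem}\label{lem:coherence}
Let $P$ be a regular directed complex and $g\colon P\to X$ a morphism. Let $u,v$ be parallel round $2$-diagrams in the diagrammatic set $P$ with the same image in $\Mol P$. Then $gu\approx gv$.
\end{lem}
\begin{proof}
Let $h\colon\eta u\Rightarrow\eta v$ be the thin cell in $N\Mol P$. Its image in $\tau_3\Mol{N\Mol P}$ has equal input and output, and the counit sends it to a unit. By Corollary \ref{cor:counit} and (S5), the truncated counit is a weak equivalence of $3$-categories, hence injective on parallel $3$-cells. So the image of $h$ is a unit. It remains to apply the morphism $N\Mol P\to NC$ through which $g$ factors.
\end{proof}

\begin{lem}\label{lem:two}
Let $f,g$ be parallel paths in $X$. Then $u\mapsto[u]$ is a bijection from the $\approx$-classes of round $2$-diagrams $f\Rightarrow g$ to the $2$-cells $[f]\Rightarrow[g]$ of $L$.
\end{lem}
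\begin{proof}
On the $2$-category $\sigma_2\Pd X$, put $u\sim v$ if $\bar u\approx\bar v$; on diagrams of dimension $0$, let $\sim$ be equality. By Lemma \ref{lem:coherence}, $u\approx\bar u$ when $u$ is round of dimension $2$, so $\sim$ extends $\approx$.

The relation $\sim$ is a congruence. Indeed, if $h$ witnesses $\bar u\approx\bar v$, then whiskering $h$ shows that $\bar u\cp kw\sim\bar v\cp kw$ for $k=0,1$. Moreover $u\cp kw\sim\bar u\cp kw$, by Lemma \ref{lem:coherence} applied to the shape of $u\cp kw$, and likewise for $v$. Pasting on the left is symmetric. Let $\mathcal B$ be the quotient $2$-category.

Two paths $f,f'$ with $[f]=[f']$ arise from one string $mI\to X$ of non-degenerate edges, $m\ge0$, by inserting degenerate edges. They therefore lift to paths in $mI$. These lifts are joined by a $2$-cell of $\Pd(mI)$, pasted from the degenerate triangles which insert or delete a degenerate edge. By Lemma \ref{lem:coherence}, all $2$-cells joining the lifts have the same class $\kappa_{f,f'}$ in $\mathcal B$. Consequently the classes $\kappa$ are closed under both compositions, and $\kappa_{f,f}$ is the identity.

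Define a $2$-category $\mathcal B'$ with the objects and $1$-cells of $L$. Its $2$-cells are the $2$-cells of $\mathcal B$ between paths, modulo vertical composition with the $\kappa$. Thus $\mathcal B(f,g)\cong\mathcal B'([f],[g])$ for all parallel paths $f,g$. The two compositions, associativity and interchange are inherited from $\mathcal B$. The horizontal unit at an object $x$ is represented by the degenerate edge $\varepsilon x$. The unit law $u\cp0\varepsilon x\sim\kappa\cp1u\cp1\kappa$ and its mirror image hold by Lemma \ref{lem:coherence}, as both sides can be formed over the shape of $u$.

We obtain $2$-functors $q\colon\sigma_2\Pd X\to\mathcal B'$ and $\mathcal B'\to\sigma_2L$, the first of which is surjective. By freeness, the second has a section $s$ with $s[a]=q(a)$ for each non-degenerate cell $a$. A degenerate $2$-cell factors through a non-degenerate cell of dimension $\le1$, so it represents some $\kappa$. Therefore $s[a]=q(a)$ for all cells, and hence for all pasting diagrams. So $s$ is surjective, and $\mathcal B'\cong\sigma_2L$. By padding, every class in $\mathcal B(f,g)$ contains a round $2$-diagram, and the statement follows.
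\end{proof}

\begin{lem}\label{lem:three}
Let $u,v\colon f\Rightarrow g$ be round $2$-diagrams in $X$. Every $3$-cell $[u]\Rightarrow[v]$ of $L$ is $[h]$ for a round $3$-diagram $h\colon u\Rightarrow v$.
\end{lem}
\begin{proof}
The given cell is a possibly empty $*_2$-composite of factors $c*_1(l*_0[a]*_0r)*_1d$, where $a$ is a $3$-cell of $X$, $\dim l,\dim r\le1$, and $\dim c,\dim d\le2$. For each factor, represent $l$ and $r$ by paths. By Lemma \ref{lem:two}, represent $c$ and $d$ by padded diagrams whose boundaries match the whiskering of $a$, and whose outer boundaries are $f$ and $g$. The factor is then $[h_i]$ for a pasting diagram $h_i$ whose $2$-boundaries are round of type $f\Rightarrow g$.

By Lemma \ref{lem:two} again, $u\approx\bd2-h_1$, $\bd2+h_i\approx\bd2-h_{i+1}$, and the last output is congruent to $v$. If there is no factor, $u\approx v$. Paste the $h_i$ with witnesses of these relations, and pad the result.
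\end{proof}

\begin{thm}\label{thm:counit}
Let $n\le3$ and let $C$ be a stricter $n$-category. The counit $\tau_n\Mol{NC}\to C$ is an acyclic fibration.
\end{thm}
\begin{proof}
We must show that it is surjective on objects, full on $k$-cells for $1\le k\le n$, and injective on parallel $n$-cells. Let $n=3$. The counit is bijective on objects. For $k\le3$, two parallel $(k-1)$-cells of $L$ are represented by parallel round $(k-1)$-diagrams; for $k=3$ this is Lemma \ref{lem:two}. By (S2), each $k$-cell of $C$ between their images is the principal cell of a cell of $X$ between these diagrams. This gives fullness. By Lemma \ref{lem:three}, parallel $3$-cells of $L$ are represented by parallel round $3$-diagrams, so injectivity is \eqref{eq:thin}.

If $n<3$, regard $C$ as a $3$-category. Fullness passes from $L$ to $\tau_nL$. Two parallel $n$-cells of $L$ with the same image in $C$ are joined by an $(n+1)$-cell, by fullness, so they are equal in $\tau_nL$.
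\end{proof}

\subsection{Dimension at least four}

\begin{dfn}[Linearisation]
For a strict $\omega$-category $C$, the chain complex $\lambda C$ is generated in degree $k$ by the globular cells of dimension $\le k$, subject to $c*_jd=c+d$ for $j<k$. The functor $\lambda$ is left Quillen for the folk and projective model structures \cite{Gue21}. Let $\nu$ be its right adjoint.

If $P$ is regular, $\lambda\Mol P$ is its cellular chain complex \cite[Chapter 11]{Had24}. In degree $k$, the isomorphism sends $u\colon U\to P$ to the sum of the $u(x)$ with $\dim x=k$. This complex is the colimit of those of the atoms of $P$, so $\nu$ takes values in stricter $\omega$-categories. By (S5), $\lambda$ is therefore left Quillen on stricter $\omega$-categories too.

Let $|X|$ be the geometric realisation of a diagrammatic set, which extends the order complexes of atoms by colimits and takes Gray products to products. Attaching one cell at a time, we see that $\lambda\Mol X$ is the cellular chain complex of $|X|$.
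\end{dfn}

\begin{thm}\label{thm:counitfails}
Let $4\le n\le\omega$ and $C=B^2\mathbb N$. The counit $\tau_n\Mol{NC}\to C$ is not a weak equivalence.
\end{thm}
\begin{proof}
The object $C$ is cofibrant, and $D=\nu(\mathbb Z[4])$ is a stricter $4$-category. By the Quillen adjunctions above, the sets of morphisms to $D$ in the homotopy category of stricter $n$-categories are
\[
[C,D]=H^4(\lambda C;\mathbb Z)=0,\qquad[\tau_n\Mol{NC},D]=H^4(|NC|;\mathbb Z).
\]
It suffices to show that the second group is non-zero. The counit gives a class $c\in H^2(|NC|;\mathbb Z)$, which evaluates a $2$-cell to its principal cell in $\mathbb N$. Let $S=\gl2/\partial\gl2$. The non-degenerate cells of $S\otimes S$ have dimensions $0,2,2,4$. Hence $\tau_2\Mol{(S\otimes S)}$ is free on two $2$-cells, and sending both to the generator defines $S\otimes S\to NC$. The class $c$ pulls back to the sum of the two generators of $H^2(S^2\times S^2;\mathbb Z)$, whose square is non-zero. So $c^2\ne0$.
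\end{proof}

\begin{comm}
Since $\Mol S=B^2\mathbb N$, the argument of Corollary \ref{cor:counit} shows that the unit at $S$ is not a weak equivalence. Thus Theorem \ref{thm:unit} can fail as soon as one $2$-cell has a degenerate boundary.
\end{comm}

\section{Comparison with the standard model}\label{sec:comparison}

\begin{dfn}[Underlying $\Theta$-space]
For $X\in\D_\omega$, let $RX$ be the presheaf of spaces $\theta\mapsto\Map(N\theta,X)$ on $\Theta$. Each $\theta$ is $\Mol U$ for a molecule $U$ which is an iterated pushout of globes along inclusions of globes. By Theorem \ref{thm:unit}, $N\theta$ is the same iterated pushout in $\D_\omega$, so $RX$ satisfies the Segal conditions. If $C$ is gaunt, then $RNC$ is the usual discrete nerve of $C$, by Proposition \ref{prop:gaunt}.
\end{dfn}

\begin{rmk}\label{rmk:trunc}
If $V$ is round and $\dim V\ge n$, then $V\to(V\Rightarrow\widehat V)$ is invertible in $\D_n$, because its composite with a map of $J_n$ lies in $\Jc$. In particular, the collapses $\gl{k+1}\to\gl k$ are invertible for $k\ge n$, and hence so is $N\theta\to N\tau_n\theta$. Therefore $RX(\theta)\simeq RX(\tau_n\theta)$ for $X\in\D_n$. We likewise regard $\Theta_n$-spaces as $\Theta$-spaces by precomposition with $\tau_n$.
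\end{rmk}

\subsection{A higher exchange in an \texorpdfstring{$(\infty,2)$}{(infinity,2)}-category}

In the next definition, juxtaposition denotes $\cp0$ and a dot denotes $\cp1$. The indices $i,j$ range over $\{-,+\}$.

\begin{dfn}[The molecule $\Omega$]
Start with vertices $0,1,2$ and arrows $f,f'\colon0\to1$, $g,g'\colon1\to2$ and $e,e'\colon0\to2$. Attach the $2$-cells
\begin{gather*}
l\colon f\Rightarrow f',\qquad r\colon g\Rightarrow g',\qquad p^i\colon e\Rightarrow fg,\qquad q^j\colon f'g'\Rightarrow e',\\
a\colon e\Rightarrow f'g,\qquad b\colon e\Rightarrow fg',\qquad c\colon fg'\Rightarrow e',\qquad d\colon f'g\Rightarrow e',
\end{gather*}
and the $3$-cells
\[
A^i\colon a\Rightarrow p^i\cdot lg,\quad B^i\colon p^i\cdot fr\Rightarrow b,\quad C^j\colon lg'\cdot q^j\Rightarrow c,\quad D^j\colon d\Rightarrow f'r\cdot q^j.
\]
Call the resulting regular directed complex $\Omega_3$. As $lg\cdot f'r=fr\cdot lg'$, it contains the molecules
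\begin{align*}
S^i&=(A^i\cdot f'r)\cp2(B^i\cdot lg')\colon\ a\cdot f'r\Rightarrow b\cdot lg',\\
T^j&=(lg\cdot D^j)\cp2(fr\cdot C^j)\colon\ lg\cdot d\Rightarrow fr\cdot c,\\
V^{ij}&=(A^i\cdot D^j)\cp2(B^i\cdot C^j)\colon\ a\cdot d\Rightarrow b\cdot c.
\end{align*}
The input and output of $S^i$ meet only in the paths $e$ and $f'g'$, and those of $T^j$ only in $fg$ and $e'$. So these molecules are round, and we obtain $\Omega$ by attaching $4$-cells $x\colon S^-\Rightarrow S^+$ and $y\colon T^-\Rightarrow T^+$. Ordinary interchange gives the types of
\begin{align*}
X^j&=(a\cdot D^j)\cp2(x\cdot q^j)\cp2(b\cdot C^j)\colon\ V^{-j}\Rightarrow V^{+j},\\
Y^i&=(A^i\cdot d)\cp2(p^i\cdot y)\cp2(B^i\cdot c)\colon\ V^{i-}\Rightarrow V^{i+}.
\end{align*}
The diagram $X^j$ adds the elements $x,A^+,B^+,p^+$ to its input, and $Y^i$ adds $y,C^+,D^+,q^+$. Hence the two pastings below are bijective onto $\Omega$. So $\Omega$ is a molecule, and in $\Mol\Omega$ we have
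\begin{equation}\label{eq:exchange}
X^-\cp3Y^+=\mathrm{id}_\Omega=Y^-\cp3X^+.
\end{equation}
\end{dfn}

\begin{dfn}[The $(\infty,2)$-category $Z$]
Let $\mathbb K$ be a pointed Kan complex of type $K(\mathbb Z,2)$. We define a $2$-category $Z$ with Kan complexes of $2$-cells. It has the objects and $1$-cells of $\Mol\Omega$. The categories $Z(0,1)$ and $Z(1,2)$ are the arrows $f<f'$ and $g<g'$. To obtain $Z(0,2)$, take their product, adjoin a least element $e$ and a greatest element $e'$, and replace three hom-spaces of this poset by
\[
Z(e,f'g')=\mathbb K,\qquad Z(f'g',e')=\{q^-,q^+\},\qquad Z(e,e')=\mathbb K.
\]
Composition with $q^-$ is the identity of $\mathbb K$, and composition with $q^+$ is constant at the base point. Every other composite of two non-identity morphisms that lands in $\mathbb K$ is the base point. This is associative, since a composite of three non-identity morphisms that lands in $\mathbb K$ is the base point for both bracketings. Horizontal composition is the inclusion of $Z(0,1)\times Z(1,2)$.

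The nerve of $Z$ is a Segal $\Theta_2$-space. It is complete, as the only equivalences are identities and the endomorphism spaces are points. Thus $Z\in\Std_2$. Replacing both copies of $\mathbb K$ by their base points gives a gaunt $2$-category $Z_0\subseteq Z$.
\end{dfn}

\begin{prop}\label{prop:obstruction}
There is no morphism $NZ_0\to X$ in $\D_\omega$ whose image under $R$ is equivalent to the inclusion $Z_0\to Z$.
\end{prop}
\begin{proof}
There is a strict functor $\phi\colon\Mol{\Omega_3}\to Z_0$ which is the identity on objects and $1$-cells and fixes $q^-$ and $q^+$. It sends each other generating $2$-cell to the only $2$-cell with the required boundary, and the $3$-cells to units.

Suppose that $NZ_0\to X$ exists. Composing with $\phi$ gives $\Omega_3\to X$. By Proposition \ref{prop:rewrite}, $\Omega$ is obtained from $\Omega_3$ in $\D_\omega$ by attaching two $4$-globes along their boundaries. An extension to $\Omega$ thus amounts to two $4$-cells of $RX\simeq Z$ with prescribed boundaries, and these boundaries are units on $2$-cells. Up to homotopy, the choices are an element of $\pi_2Z(e,f'g')=\mathbb Z$ for $x$ and an element of $\pi_2Z(fg,e')=0$ for $y$. Choose $1$ for $x$. Applying $R$, we get a morphism of Segal $\Theta$-spaces $\Mol\Omega\to Z$ which extends $\phi$.

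The $3$-boundaries of any globular cell $u$ of $\Mol\Omega$ lie in $\Mol{\Omega_3}$, and $\phi$ sends them to units. So the image of $u$ defines an element $\psi(u)\in\pi_2Z(\bd1-u,\bd1+u)$. A morphism of Segal $\Theta$-spaces preserves compositions. Hence $\psi$ vanishes on $\Mol{\Omega_3}$, is additive for $\cp2$ and $\cp3$, and turns whiskering by a $2$-cell into the induced map on $\pi_2$. We find
\[
\psi(X^-)=\psi(x\cdot q^-)=1,\qquad\psi(X^+)=\psi(x\cdot q^+)=0,\qquad\psi(Y^-)=\psi(Y^+)=0,
\]
which contradicts \eqref{eq:exchange}.
\end{proof}

\begin{thm}\label{thm:different}
For $2\le n\le\omega$, the $(\infty,1)$-categories $\D_n$ and $\Std_n$ are not equivalent.
\end{thm}
\begin{proof}
Suppose that $E\colon\D_n\to\Std_n$ is an equivalence. We show that, up to a duality, $E$ is $R$.

\emph{Globes.} Let $k\le n$ be finite. By Proposition \ref{prop:gaunt}, $N\partial O^k\to NO^k$ is not invertible. Globes jointly detect equivalences in $\Std_n$. So there is a diagrammatic set $X$, representing $E^{-1}O^m$ for some $m$, such that the injection $\Hom(X,N\partial O^k)\to\Hom(X,NO^k)$ is not surjective; here we use Proposition \ref{prop:gaunt} again. Choose $g\colon X\to NO^k$ outside its image.

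For some cell $u\colon U\to X$, the strict functor $gu\colon\Mol U\to O^k$ sends a globular cell $v$ to the top cell. Then $\bd k-v$ classifies a section of $gu$. Since $U\simeq N\Mol U$, the object $NO^k$ is a retract of $X$. Hence $ENO^k$ is a retract of $O^m$, and so it is a globe. It has $2k+1$ endomorphisms by Proposition \ref{prop:gaunt}, so it is $O^k$.

\emph{Thetas.} The functor $EN$ permutes the two split monomorphisms $O^{k-1}\to O^k$. After composing with a duality, we may assume that it fixes them for all $k$. If $n=\omega$, this replaces $\Std_\omega$ by another admissible choice. Thetas are the same iterated pushouts of globes in $\D_n$ and in $\Std_n$. So $EN$ induces an automorphism of $\Theta_n$ which fixes the objects and the inclusions of globes, and therefore all inert maps.

Every map of $\Theta_n$ factors as an active map followed by an inert one, and the active maps are those which factor through no non-invertible inert map \cite{Ber02}. There is at most one active map from a given globe to a given theta. Hence the automorphism fixes all maps out of globes, and is the identity.

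\emph{Conclusion.} By Remark \ref{rmk:trunc}, we now have natural equivalences
\[
RX(\theta)\simeq\Map(N\tau_n\theta,X)\simeq\Map(\tau_n\theta,EX)\simeq(EX)(\theta)
\]
for $X\in\D_n$. So $R\colon\D_n\to\Std_n$ is an equivalence. As $n\ge2$, the morphism $Z_0\to Z$ lies in $\Std_n$, contradicting Proposition \ref{prop:obstruction}.
\end{proof}

\subsection{Diagrammatic \texorpdfstring{$(\infty,1)$}{(infinity,1)}-categories}

We now regard every diagrammatic set as an object of $\D_1$, and $RX$ as a simplicial space. Write $t(V)$, or just $t$, for the output vertex of a molecule $V$, and put $t(x)=t(\cl x)$.

Let $J\subseteq\widetilde I$ be the first stage of the walking equivalence. It consists of an arrow, its left and right inverses, and two cells of shape $T=(2I\Rightarrow I)$. The inclusion $J\to\widetilde I$ is a composite of two pushouts of $T\to\widetilde T$, which is in $J_1$, and $\pt\to\widetilde I$ is in $\Jc$.

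\begin{lem}
The functor $R$ sends $\D_1$ to $\Std_1$, and has a left adjoint $\Phi$ with $\Phi[k]=N[k]$. The objects $\pt$ and $I$ generate $\D_1$ under colimits.
\end{lem}
\begin{proof}
The canonical map $T\to N[2]$ is invertible in $\D_1$, since both objects receive an equivalence from $2I$. So $\Map(J,X)$ is the space of arrows of the Segal space $RX$ equipped with a left and a right inverse. This is its space of equivalences \cite{Rez10}. As $J\simeq\pt$, the Segal space is complete. The left adjoint exists because $\D_1$ is cocomplete.

By Proposition \ref{prop:rewrite} and induction on dimension, every atom, and hence every diagrammatic set, is an iterated colimit of globes. By Remark \ref{rmk:trunc}, $\gl k\simeq I$ for $k\ge1$.
\end{proof}

\begin{lem}\label{lem:terminal}
For every molecule $V$, the object $t$ is terminal in $RV$.
\end{lem}
\begin{proof}
Let $\mathsf KA=(A\otimes I)\sqcup_{A\otimes\{0^+\}}\pt$. Since the model structure is monoidal, $\mathsf K$ is a pushout-preserving endofunctor of $\D_1$. The other end of the cylinder gives a natural map $A\to\mathsf KA$. Call $A\to B$ \emph{final} if $B\sqcup_A\mathsf KA\to\mathsf KB$ is invertible. Final maps are closed under composition and under pushouts in the arrow category, hence under cobase change. If $f$ and $gf$ are final, so is $g$.

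We claim that $t\colon\pt\to V$ is final, by induction on the cardinality of $V$. For $V=I$, we must show that $2I\to\mathsf KI$ is invertible. By Proposition \ref{prop:rewrite} for $I\otimes I$, the object $\mathsf KI$ is obtained from $2I$ by attaching an arrow $h$, and then a $2$-globe whose input is the composite of $h$ with a unit. So the map is a cobase change of the output inclusion $\gl1\to\gl2$, which is invertible. The claim follows for all globes.

If $V=V_1\cp kV_2$, then $\bd k+V_1\to V_1$ is final by induction and cancellation. Hence so is its cobase change $V_2\to V$, and $t(V)=t(V_2)$. If $V$ is an atom of dimension $k\ge1$, then each $\gl j\to\bd j\alpha V$ with $j<k$ is final, again by cancellation. By roundness, $\partial\gl k\to\partial V$ is an iterated pushout of these maps, so it is final. By Proposition \ref{prop:rewrite}, $\gl k\to V$ is final. This proves the claim.

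Thus $\mathsf KV\simeq V\sqcup_tI$. Collapsing this copy of $I$ gives $H\colon V\otimes I\to V$, which is the identity on $V\otimes\{0^-\}$ and is constant at $t$ on $V\otimes\{0^+\}\cup t\otimes I$. Fix an object $v$ of $RV$. The squares $H\circ(f\otimes I)$ form a family parametrised by $f\in RV(v,t)$. By Proposition \ref{prop:rewrite}, such a square is a homotopy between the composites of its two sides, which are $H\circ(v\otimes I)$ and $f$. So $RV(v,t)$ is contractible.
\end{proof}

\begin{dfn}[Fundamental $(\infty,1)$-category]
For a diagrammatic set $X$, let $\Psi X$ be the nerve of $\odot/X$, marked at the maps of atoms which preserve $t$. This defines a left adjoint to marked simplicial sets, which preserves monomorphisms. Marked simplicial sets present $\Std_1$, the marked edges being inverted \cite[\S3.1]{Lur09}, and we regard $\Psi X$ as an object of $\Std_1$. In particular, $\Psi$ sends pushouts along monomorphisms to pushouts.

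If $P$ is regular, then $x\mapsto\iota_x$ embeds the poset $P$ as a reflective subcategory of $\odot/P$, with marked unit. So $\Psi P$ is the localisation of the poset $P$ at the relations $x\le y$ with $t(x)=t(y)$. For example, $\Psi(mI)\simeq[m]$.
\end{dfn}

\begin{lem}\label{lem:psi}
The functor $\Psi$ is left Quillen for the $(\infty,1)$-model structure.
\end{lem}
\begin{proof}
First, $t$ is terminal in $\Psi V$ for every molecule $V$. For an atom, $\top$ is terminal and $t\le\top$ is inverted. For $V=V_1\cp kV_2$, the functor $\Psi\bd k+V_1\to\Psi V_1$ preserves terminal objects by induction, so it is cofinal. Hence its cobase change $\Psi V_2\to\Psi V$ is cofinal.

Next, let $V$ be an atom and $x$ a face of $\top$ with $\dim x\ge1$ and $t(x)=t(V)$. Put $\Lambda=V\setminus\{\top,x\}$. We claim:
\begin{equation}\label{eq:hornpsi}
\text{if $t$ is terminal in $\Psi\Lambda$, then $\Psi\Lambda\to\Psi V$ is an equivalence.}
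\end{equation}
Let $\mathcal Y$ be an $(\infty,1)$-category with a terminal object, and consider functors to $\mathcal Y$ which send $t$ to a terminal object. Adding $z=x$, and then $z=\top$, glues a cone onto the poset $\partial z$. An extension over this cone inverts the new marked edges exactly when it sends $z$ to a terminal object, and such extensions form a contractible space. So $\Psi\Lambda$ and $\Psi V$ corepresent the same functor on $(\infty,1)$-categories with a terminal object. This proves \eqref{eq:hornpsi}.

By \cite[E.2.14]{Joy08}, it suffices to show that $\Psi$ inverts $J_1\cup\Jc$. A map in $J_1$ is a transfinite composite of pushouts of inclusions $\Lambda\to V$, each attaching a one-sided inverse together with its witness. Here $\bd{}-V=U_1\cp{k-1}U_2$ for atoms $U_1,U_2$ of dimension $k\ge2$, and $x$ is the greatest element of one of them. Then $\Lambda$ is the union of the other atom and the molecule $\bd{}+V$, along a $(k-1)$-boundary of that atom. These three molecules and $\cl x$ have the same output vertex. By the cofinality argument above, $t$ is terminal in $\Psi\Lambda$, and \eqref{eq:hornpsi} applies.

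If $U$ is round of dimension $\ge1$, then $\Psi$ inverts $U\to(U\Rightarrow\widehat U)$ by \eqref{eq:hornpsi}. Composing with a map of $J_1$, we see that it inverts the corresponding map of $\Jc$. In particular, $\Psi T\simeq[2]$. So $\Psi\widetilde I\simeq\Psi J$ is the free arrow with a left and a right inverse, which is equivalent to $[0]$. This deals with the remaining map $\pt\to\widetilde I$.
\end{proof}

\begin{thm}\label{thm:one}
The functor $R\colon\D_1\to\Std_1$ is an equivalence.
\end{thm}
\begin{proof}
By Lemma \ref{lem:psi}, $\Psi$ induces a colimit-preserving functor $\D_1\to\Std_1$. We have $\Psi\Phi[k]\simeq\Psi(kI)\simeq[k]$, compatibly with vertices, and hence naturally in $[k]$. Since $\Delta$ is dense in $\Std_1$, it follows that $\Psi\Phi\simeq\mathrm{id}$.

Let $\mathcal E\to\dgm$ be the cocartesian fibration classified by $X\mapsto RX$. By Lemma \ref{lem:terminal}, its fibres over atoms have terminal objects. These assemble into a section over $\odot$, right adjoint to the projection $\mathcal E|_\odot\to\odot$. The free cocartesian fibration on $\odot\to\dgm$ has fibre $\odot/X$ over $X$ \cite{GHN17}. So the section extends to functors $\odot/X\to RX$, natural in $X$, which send a cell $u\colon U\to X$ to $u(t(U))$.

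A map $p\colon U\to V$ over $X$ goes to the image of the essentially unique morphism $p(t(U))\to t(V)$ of $RV$. This morphism is invertible if $p$ is marked. We obtain a natural transformation $\Psi\to R$, which descends to $\D_1$ because both functors invert weak equivalences.

At $\pt$ and at $I$, this transformation is the identity of $[0]$ and of $[1]$, by Proposition \ref{prop:gaunt}. So its transpose $\Phi\Psi\to\mathrm{id}$ is invertible at these two objects. They generate $\D_1$ under colimits, which both functors preserve, so $\Phi\Psi\simeq\mathrm{id}$. Thus $\Phi$ is an equivalence, and so is its right adjoint $R$.
\end{proof}

\end{document}
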